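\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remarque}[theo]{Remark}
\newtheorem{fact}[theo]{Fact}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title[Exact almost sure constants for the local time]{Exact almost sure constants for the local time of a sub-ballistic diffusion in a spectrally negative L\'evy environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37, 60J55, 60G51, 60F15}
\keywords{Diffusion, random potential, L\'evy process, local time, Ray-Knight theorems, exponential functionals.}

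\begin{document}

\begin{abstract}
We determine the exact almost sure $\limsup$ and $\liminf$ of the renormalized supremum of the local time for a transient diffusion with zero speed in an arbitrary spectrally negative L\'evy environment. Let $\Psi$ be the Laplace exponent of the environment and $\kappa\in(0,1]$ its positive zero. For $\kappa<1$, the $\liminf$, for which only bounds were known, is the first positive zero of $\sum_{n}(-z)^n/(\Psi(1)\cdots\Psi(n))$. For a drifted Brownian environment it equals $j_{-\kappa}^2/8$, where $j_{-\kappa}$ is the first positive zero of the Bessel function $J_{-\kappa}$. The $\limsup$ is obtained without any assumption of moments or of regularity, which proves a conjecture of V\'echambre on environments with bounded variation. We also solve the critical case $\kappa=1$, where a third iterated logarithm appears. This answers a question of Devulder.
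\end{abstract}

\maketitle

\section{Introduction}

This paper is about the extreme values of the supremum of the local time of a diffusion in a random potential. The potential $(V(x),\,x\in\mathbb{R})$ is a two-sided L\'evy process with $V(0)=0$ and no positive jumps. We assume that it is not the opposite of a subordinator and that $V(x)\to-\infty$ as $x\to+\infty$. Its Laplace exponent is
\[ \Psi(\lambda):=\log\EE\big[e^{\lambda V(1)}\big]=\frac Q2\lambda^2-\gamma\lambda+\int_{-\infty}^0\big(e^{\lambda x}-1-\lambda x\one_{x>-1}\big)\nu(dx),\qquad\lambda\ge0. \]
This function has a unique positive zero $\kappa$. It is negative on $(0,\kappa)$, positive on $(\kappa,\infty)$, and $\Psi'(\kappa)>0$. Given $V$, let $X$ be the diffusion started from $0$ with generator $\frac12e^{V}\frac{d}{dx}(e^{-V}\frac{d}{dx})$. Let $\LL(t,x)$ be its occupation density, taken continuous in $t$ and c\`adl\`ag in $x$, and put
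\[ \LL^*(t):=\sup_{x\in\mathbb{R}}\LL(t,x). \]
We write $\PP$ for the annealed law, that is, the joint law of $V$ and $X$.

The model goes back to Schumacher \cite{Schumacher} and Brox \cite{Brox}. In our setting $X$ is transient to the right, and its speed is zero exactly when $\kappa\le1$. The limit laws of $X$ are due to Kawazu and Tanaka \cite{KT} for the drifted Brownian potential $W_\kappa(x):=W(x)-\kappa x/2$, and to Singh \cite{Singh} in general. Limit laws for $\LL^*(t)$ are proved in \cite{Dev,ADV,Vpath}. Its almost sure behavior was studied by Shi \cite{Shi} and Diel \cite{Diel} in the recurrent Brownian case, and the analogous question for transient random walks by Gantert and Shi \cite{GS}.

For $V=W_\kappa$, Devulder \cite{Dev} described the almost sure behavior of $\LL^*(t)$ when $\kappa>1$, and proved that $\limsup\LL^*(t)/t=+\infty$ when $\kappa<1$. For $\kappa=1$ he left open whether this $\limsup$ is infinite. He showed in that case that, almost surely and for every $\eps>0$,
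\begin{equation}\label{dev}
\liminf_{t\to\infty}\frac{\LL^*(t)}{t/(\log t\,\log\log t)}\le\frac12,\qquad \liminf_{t\to\infty}\frac{\LL^*(t)}{t/(\log t\,(\log\log t)^{2+\eps})}=+\infty .
\end{equation}

The closest work to ours is that of V\'echambre \cite{Vas}. He settled the case $\kappa>1$ for every $V$. For $\kappa<1$ he assumed that $V$ has unbounded variation and that $V(1)\in L^p$ for some $p>1$. Under these assumptions he related the $\limsup$ to the left tail of an exponential functional of $V$ conditioned to stay positive. When $\Psi(\lambda)\sim C\lambda^\alpha$ with $\alpha\in(1,2]$ and $V$ has jumps, this gives
\begin{equation}\label{vech1}
\PP\text{-a.s.}\quad\limsup_{t\to\infty}\frac{\LL^*(t)}{t(\log\log t)^{\alpha-1}}=\frac{C}{(\alpha-1)^{\alpha-1}},
\end{equation}
and the value is $1/8$ for $W_\kappa$ \cite[Theorem 1.5]{Vas}. For a general $\Psi$ he obtained bounds on the power of $\log\log t$. He conjectured that $\limsup\LL^*(t)/t$ is positive and finite when $V$ has bounded variation \cite[Conjecture 1.8]{Vas}. For the small values he proved \cite[Theorem 1.9]{Vas}
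\begin{equation}\label{vech2}
\PP\text{-a.s.}\quad0<\liminf_{t\to\infty}\frac{\LL^*(t)}{t/\log\log t}\le\frac{1-\kappa}{\kappa\,\EE[\mathcal R]},
\end{equation}
where $\mathcal R$ is the sum of the exponential functionals of $V$ and $-V$ conditioned to stay positive. To our knowledge the value of this $\liminf$ was not known for any environment.

Here we compute the $\limsup$ and the $\liminf$ for every $V$ with $0<\kappa\le1$.

\subsection{Main results}

From now on the only assumption is $0<\kappa\le1$. We put
\[ \big(\omega(t),\ell(t)\big):=\begin{cases}(1,\ \log\log t)&\text{if }\kappa<1,\\ (\log t,\ \log\log\log t)&\text{if }\kappa=1.\end{cases} \]
We begin with the $\limsup$. Let $\phi(0):=\Psi'(\kappa)$ and $\phi(\lambda):=\Psi(\kappa+\lambda)/\lambda$ for $\lambda>0$. Define
\begin{equation}\label{defg}
m_n:=\phi(0)\phi(1)\cdots\phi(n-1),\qquad g(\ell):=\inf_{n\ge1}\big(e^{\ell}m_n\big)^{1/n}.
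\end{equation}
Let $\chi:=1$ if $V$ has jumps, and $\chi:=1/4$ if $V$ is a Brownian motion with drift.

\begin{theo}\label{thsup}
If $0<\kappa\le1$, then
\[ \PP\text{-a.s.}\quad\limsup_{t\to\infty}\frac{\LL^*(t)}{t\,g(\ell(t))}=\chi . \]
\end{theo}

The renormalization can be read directly on $\Psi$.

\begin{cor}\label{corsup}
Assume $0<\kappa\le1$ and put $\Lambda:=\limsup_{t\to\infty}\dfrac{\LL^*(t)}{t\,\Psi(\ell(t))/\ell(t)}$.
\begin{enumerate}
\item Almost surely, $\Lambda$ lies between two positive finite constants.
\item If $\Psi$ varies regularly at infinity with index $\alpha\in[1,2]$, then $\Lambda=\chi\,(\alpha-1)^{1-\alpha}$ almost surely, with $0^0=1$.
\item If $V$ has bounded variation and drift $\gamma^*$, then $\limsup_{t\to\infty}\LL^*(t)/t=\gamma^*$ almost surely.
\end{enumerate}
\end{cor}

The second point contains \eqref{vech1}. The third proves the conjecture of \cite{Vas} and identifies the constant.

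We turn to the $\liminf$. When $\kappa<1$ the numbers $\Psi(n)$, $n\ge1$, are positive and grow at least linearly, so
\begin{equation}\label{defF}
F(z):=1+\sum_{n\ge1}\frac{(-z)^n}{\Psi(1)\Psi(2)\cdots\Psi(n)}
\end{equation}
is an entire function. It has a positive zero by Lemma \ref{lemF}. We define
\[ \lambda^*:=\min\{z>0,\ F(z)=0\}\ \text{ if }\kappa<1,\qquad\lambda^*:=\Psi'(1)\ \text{ if }\kappa=1. \]

\begin{theo}\label{thinf}
If $0<\kappa<1$, then
\[ \PP\text{-a.s.}\quad\liminf_{t\to\infty}\frac{\LL^*(t)}{t/\log\log t}=\lambda^*. \]
If $\kappa=1$, then
\[ \PP\text{-a.s.}\quad\liminf_{t\to\infty}\frac{\LL^*(t)}{t/(\log t\,\log\log t)}=\Psi'(1). \]
\end{theo}

\textbf{Example:} Let $V=W_\kappa$, so that $\Psi(\lambda)=\lambda(\lambda-\kappa)/2$. For $\kappa<1$ we have $F(z)=\Gamma(1-\kappa)(2z)^{\kappa/2}J_{-\kappa}(\sqrt{8z})$. Hence, if $j_{-\kappa}$ is the first positive zero of $J_{-\kappa}$,
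\[ \PP\text{-a.s.}\quad\liminf_{t\to\infty}\frac{\LL^*(t)}{t/\log\log t}=\frac{j_{-\kappa}^2}{8}. \]
For $\kappa=1/2$ this is $\pi^2/32$, whereas the upper bound in \eqref{vech2} is $3/8$. For $\kappa=1$ we get, almost surely,
\[ \limsup_{t\to\infty}\frac{\LL^*(t)}{t\log\log\log t}=\frac18,\qquad\liminf_{t\to\infty}\frac{\LL^*(t)}{t/(\log t\,\log\log t)}=\frac12 . \]
The first equality answers the question of \cite{Dev}. The second closes the gap in \eqref{dev}.

\smallskip
\textbf{Example:} Let $\kappa<1$ and let $V(x)$ be $x$ minus a compound Poisson process of rate $1$ whose jumps are exponential with parameter $1-\kappa$. Then $\Psi(\lambda)=\lambda(\lambda-\kappa)/(\lambda+1-\kappa)$ and $F(z)=e^{-z}(1-z/(1-\kappa))$. The $\limsup$ of $\LL^*(t)/t$ is $1$ and the $\liminf$ in Theorem \ref{thinf} is $1-\kappa$.

\begin{remarque}
The third logarithm has the following informal explanation. When $\kappa<1$, the diffusion meets before time $t$ a number of order $1$ of traps that can hold it for a time of order $t$. When $\kappa=1$, it meets such a trap only with probability of order $1/\log t$. Among the dyadic scales below $t$ there are thus about $\log\log t$ occasions to find a steep trap, instead of $\log t$.
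\end{remarque}

\subsection{Sketch of proofs and organisation of the paper}

The proofs in \cite{Vas} for $\kappa<1$ use a decomposition of the environment into valleys. The extra assumptions come from this decomposition, and the valley occupied at time $t$ is one of the obstacles to an exact $\liminf$. We use no valleys. We work instead with the generalized Ornstein-Uhlenbeck process $Z$ through which Singh \cite{Singh} described the local time at hitting times, and which is used in \cite{Vpath,Vas} for $\kappa>1$.

For the $\limsup$, we estimate the probability that the local time at one given point grows unusually fast (Proposition \ref{onepoint}). It is governed by the left tail of a sum of two exponential functionals, as the results of \cite{Vas} suggest. We control this tail for every $V$ with the moment formula of Bertoin and Yor \cite{BY}. We pass from one point to the supremum by a grid for the upper bound, and by the occupation formula for the lower bound.

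For the $\liminf$, we show that $\lambda^*$ is the critical exponent for the exponential moments of the renormalized area under $Z$ before it reaches a high level (Lemma \ref{lemY}). The series $F$ is not new: $F(-z)$ is the function with which Patie \cite{Patie} expressed first passage times of self-similar Markov processes with no positive jumps, see also \cite{KP}. We use it as a test function for $Z$. To treat deterministic times, we disintegrate time according to the position of the diffusion and its local time there, in the manner of Ray \cite{Ray} and of Biane and Yor \cite{BiY}. This accounts for the last valley with no loss in the exponent (Proposition \ref{expmom}).

Section \ref{secmain} proves the theorems from three lemmas on $Z$ and on exponential functionals. These lemmas and Corollary \ref{corsup} are proved in Section \ref{seclem}.

\subsection{Facts and notations}

The letters $c,C$ denote positive constants that may change from line to line. They depend only on the law of $V$ and on parameters that have been fixed, such as $\eps$ or $\lambda$. We put $b_u:=u\,\omega(u)$.

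Let $A_V(x):=\int_0^xe^{V}$. There are a Brownian motion $B$ independent of $V$, with local time $\LL_B$, and a time change $T_V$ such that
\begin{equation}\label{rep}
X(t)=A_V^{-1}\big(B(T_V^{-1}(t))\big),\qquad\LL(t,x)=e^{-V(x)}\LL_B\big(T_V^{-1}(t),A_V(x)\big),
\end{equation}
and $T_V^{-1}(\infty)$ is the hitting time of $A_V(\infty)$ by $B$, see \cite[Section 2]{Singh}. We denote by $H(a)$ the hitting time of $a$ by $X$, and we put
\[ \theta(t):=\int_0^t\one_{X(s)\ge0}\,ds,\qquad\LL^+(t):=\sup_{x\ge0}\LL(t,x),\qquad\tau_y(v):=\inf\{t,\ \LL(t,y)>v\}, \]
with $\inf\emptyset=\infty$ and $\theta(\infty)=\infty$.

Let $V^\sharp$ be a L\'evy process with Laplace exponent $\Psi(\kappa+\cdot)$, independent of $V$. It drifts to $+\infty$. We define
\[ A:=\int_0^\infty e^{V(x)}dx,\qquad I:=\int_0^\infty e^{-V^\sharp(x)}dx,\qquad\Sigma:=I+A. \]

\begin{fact}\label{factV}
\begin{enumerate}
\item \cite[Section VII.1]{Bertoin} The supremum of $V$ on $[0,\infty)$ is exponential with parameter $\kappa$. Given that $V$ reaches $h>0$, its path until then has the law of $V^\sharp$ until it reaches $h$.
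\item \cite[(3.6)]{Singh} $\PP(A>x)\sim Cx^{-\kappa}$ as $x\to\infty$. In particular $\EE[e^{-x/A}]\le Cx^{-\kappa}$ for all $x>0$.
\item \cite[Theorem 3]{BY} $\EE[I^{-n}]=m_n$ for all $n\ge1$.
\item \cite[(16)]{BY} If $\nu=0$, both $I$ and $A$ have the law of $2/(Q\gamma_\kappa)$, where $\gamma_\kappa$ is a standard gamma variable with index $\kappa$.
\end{enumerate}
\end{fact}

We write $\mathrm{BESQ}^d_z$ for the squared Bessel process of dimension $d$ started from $z$, $\mathbb Q^d_z$ for its law, $R$ for the canonical process and $\zeta$ for the absorption time in dimension $0$. We use the basic properties in \cite[Chapter XI]{RY}, in particular scaling, additivity and $\mathbb Q^0_z(\zeta\le s)=e^{-z/2s}$. The following identities are classical, see \cite{PY,BiY}.

\begin{fact}\label{factB}
For $z>0$, the law $\mathbb Q^4_z$ has density $R(s)/z$ with respect to $\mathbb Q^0_z$ on paths up to time $s$. For every non-negative functional $\Phi$ and every $s_0>0$,
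\begin{equation}\label{rev}
\int_0^\infty dv\ \mathbb Q^0_v\big[\Phi(R);\ \zeta<s_0\big]=2\int_0^{s_0}ds\ \mathbb Q^4_0\big[\Phi\big(R((s-\cdot)^+)\big)\big].
\end{equation}
\end{fact}

Indeed, the transition densities on $(0,\infty)$ satisfy $p^4_s(v,w)=\frac wvp^0_s(v,w)=p^0_s(w,v)$, and the density of $\zeta$ under $\mathbb Q^0_w$ is $\frac{w}{2s^2}e^{-w/2s}=2p^4_s(0,w)$. Both identities follow by comparing finite-dimensional distributions.

\section{Almost sure behavior when $0<\kappa\le1$}\label{secmain}

\subsection{The local time as a Markov process}

For $d\in\{0,2,4\}$ and $z\ge0$, let $R$ be, under $\PP^d_z$, a $\mathrm{BESQ}^d_z$ independent of $V$. We put
\[ Z(x):=e^{V(x)}R\Big(\int_0^xe^{-V}\Big),\qquad T_u:=\inf\{x,\ Z(x)\ge u\},\qquad Y_u:=\frac1{b_u}\int_0^{T_u}Z(x)dx . \]
By scaling, $Z$ is a Feller process in the filtration of $(V,Z)$ (see \cite[Lemma 3.1]{Singh}, whose proof does not depend on $d$). It has no positive jumps, so $Z(T_u)=u$ on $\{T_u<\infty\}$ when $z\le u$. For $d=0$ it is absorbed at $0$ in finite time.

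For $y\ge0$ and $x\geq 0$ let $V_+(x):=V(y+x)-V(y)$ and $V_-(x):=V(y)-V((y-x)-)$. These are two independent copies of $(V(x),\,x\ge0)$. Let $A_+:=\int_0^\infty e^{V_+}$. In the next fact, profiles read from right to left are replaced by their right-continuous versions. This changes neither their integrals nor their suprema.

\begin{fact}\label{RK}
Let $y\ge0$.
\begin{enumerate}
\item The process $(\LL(H(y),y-x),\ 0\le x\le y)$ has the law of $Z$ on $[0,y]$ under $\PP^2_0$.
\item Let $v>0$. There are processes $R_+$ and $R_-$, independent given $V$, with the following properties. $R_+$ is a $\mathrm{BESQ}^0_v$. $R_-$ is a squared Bessel process started from $v$, of dimension $2$ until time $\int_0^ye^{-V_-}$ and of dimension $0$ afterwards. We have $\tau_y(v)<\infty$ if and only if $\zeta(R_+)<A_+$, and then, for $x\ge0$,
\begin{align}
\LL(\tau_y(v),y+x)&=e^{-V_+(x)}R_+\Big(\int_0^xe^{V_+}\Big),\label{right}\\
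\LL(\tau_y(v),y-x)&=e^{V_-(x)}R_-\Big(\int_0^xe^{-V_-}\Big).\label{left}
\end{align}
In particular $(V_+,R_+)$ and $(V_-,R_-)$ are independent, and on $[0,y]$ the right-hand side of \eqref{left} has the law of $Z$ under $\PP^2_v$.
\item Given $V$, the variable $\xi_y:=\LL(\infty,y)$ is exponential with mean $2A_+$. Let $v\in(0,\infty]$. Whether or not $\tau_y(v)$ is finite, \eqref{left} holds with a process $R_-$ which, given $(V,\xi_y)$, is as above but starts from $v\wedge\xi_y$.
\end{enumerate}
\end{fact}

These are the two Ray-Knight theorems \cite[Section XI.2]{RY}, applied to $B$ at the level $A_V(y)$ and inserted in \eqref{rep} after scaling by $e^{V(y)}$. For the third point, note that $\xi_y$ depends only on $V$ and on the excursions of $B$ above $A_V(y)$, which are independent of the excursions below. By Fact \ref{factV},
\begin{equation}\label{xi}
\PP(\xi_y>x)=\EE\big[e^{-x/2A}\big]\le Cx^{-\kappa}.
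\end{equation}

The negative half-line is controlled by $N:=\int_0^\infty\one_{X(s)<0}\,ds$ and $M:=\sup_{x\le0}\LL(\infty,x)$. Apply the third point with $y=0$ and $v=\infty$. Then $R_-$ is a continuous martingale tending to $0$, so $\sup R_-=\xi_0/U$ with $U$ uniform on $(0,1)$ and $\xi_0,U,V_-$ independent. Since $N\le\sup R_-\cdot\int_0^\infty e^{V_-}$ and $M\le\sup R_-\cdot e^{\sup V_-}$, we get
\begin{equation}\label{neg}
\EE\big[N^{\kappa/2}+M^{\kappa/2}\big]<\infty .
\end{equation}

We now state the three lemmas that are proved in Section \ref{seclem}.

\begin{lemme}\label{lemZ}
For $v$ large enough, all $z\in[0,v]$, all $y\ge0$ and all integers $n\ge2$,
\begin{align}
\PP^2_z(T_v>y)&\le2e^{-cy/v^\kappa},\label{Za}\\
\PP^2_z(T_v\le y)&\le\big((1+z)^\kappa+Cy\big)(1+v)^{-\kappa},\label{Zb}\\
\PP^2_z\Big(\int_0^yZ>b_v\Big)&\le C\big((1+z)^\kappa+y\big)v^{-\kappa},\label{Zc}\\
\PP^2_z(T_v\le n^{-2})&\le C(1+z^n)v^{-n}.\label{Zd}
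\end{align}
\end{lemme}

\begin{lemme}\label{lemY}
If $0<\lambda<\lambda^*$, there is $z_0>0$ such that, for $u$ large enough,
\begin{equation}\label{Yup}
\sup_{z\le u}\EE^2_z\big[e^{\lambda Y_u}\big]\le C,\qquad\sup_{0<z\le z_0}\frac1z\,\EE^0_z\big[e^{\lambda Y_u}-1\big]\le Cu^{-\kappa}.
\end{equation}
If $\lambda>\lambda^*$, then for $u$ large enough and all $x\ge0$,
\begin{equation}\label{Ylow}
\PP^2_0(Y_u>x)\ge e^{-\lambda x}.
\end{equation}
\end{lemme}

\begin{lemme}\label{lemg}
There is a constant $C_0$ such that, for $1\le\ell\le\ell'$,
\begin{equation}\label{greg}
\phi(0)\le g(\ell)\le C\ell,\qquad g(\ell)\le g(\ell')\le e^{C_0(\ell'-\ell)/\ell}g(\ell).
\end{equation}
For every $\eps\in(0,1)$ there is $\eta>0$ such that, for $\ell$ large enough,
\begin{equation}\label{tail}
\PP\Big(\Sigma\le\frac{1-\eps}{\chi g(\ell)}\Big)\le e^{-(1+\eta)\ell},\qquad\PP\Big(\Sigma\le\frac{1+\eps}{\chi g(\ell)}\Big)\ge e^{-(1-\eta)\ell}.
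\end{equation}
\end{lemme}

\subsection{Decomposition of the diffusion into independent parts}

As in \cite{Dev,Vas}, we obtain independence by cutting the line into long intervals. For $0\le a<a'$, the \emph{block} $[a,a']$ is the path of $X-a$ between $H(a)$ and $H(a')$, from which the time spent below $a$ has been erased. Given $V$, it is the diffusion reflected at $a$, and its law involves only the increments of $V$ on $[a,a']$. Let $\mathcal H_a$ be generated by $V$ on $(-\infty,a]$ and by $X$ on $[0,H(a)]$. By the strong Markov property, the block $[a,a']$ is $\mathcal H_{a'}$-measurable, is independent of $\mathcal H_a$, and has the law of the block $[0,a'-a]$.

Let $N_a$ be the time spent below $a$ after $H(a)$. Let $M_a$ be the supremum over $(-\infty,a]$ of the local time accumulated after $H(a)$. The pair $(N_a,M_a)$ has the law of $(N,M)$.

\begin{lemme}\label{BC}
Let $(a_j)$ be an increasing sequence in $[0,\infty)$. Let $B_j$ be an event determined by the block $[a_j,a_{j+1}]$ and let $D_j\in\mathcal H_{a_j}$. If $\sum\PP(B_j)=\infty$ and $\PP(D_j)\to1$, then almost surely $B_j\cap D_j$ occurs infinitely often.
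\end{lemme}

\begin{proof}
By L\'evy's conditional Borel-Cantelli lemma it is enough to show that $S:=\sum\PP(B_j)\one_{D_j}$ is almost surely infinite. For every $K$ we have $\sum\PP(B_j)\PP(D_j,\,S\le K)\le K$, while $\PP(D_j,\,S\le K)\to\PP(S\le K)$. Hence $\PP(S\le K)=0$.
\end{proof}

\begin{lemme}\label{range}
Let $a(t):=\ell(t)^2t^\kappa/\omega(t)$. For $t$ large enough, $\PP\big(\theta(H(a(t)))\le t\big)\le(\log t)^{-2}$.
\end{lemme}

\begin{proof}
By Fact \ref{RK}, \eqref{Ylow} and \eqref{Za}, there are $K,p>0$ such that for large $v$,
\[ \PP\big(\theta(H(Kv^\kappa))>b_v\big)\ge\PP^2_0(Y_v>1)-\PP^2_0(T_v>Kv^\kappa)\ge p . \]
The interval $[0,a(t)]$ contains $n:=\lfloor a(t)/Kv^\kappa\rfloor$ consecutive blocks of length $Kv^\kappa$. They are independent, and $\theta(H(a(t)))$ is at least the sum of their durations. By Hoeffding's inequality, $\theta(H(a(t)))\ge pnb_v/2$ with probability at least $1-e^{-p^2n/2}$. Take $v=t$ if $\kappa<1$ and $v=\sqrt t$ if $\kappa=1$. In both cases $nb_v/t\to\infty$ and $n/\log\log t\to\infty$.
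\end{proof}

\subsection{The $\limsup$}

We first consider the local time at a single point.

\begin{prop}\label{onepoint}
Let $\eps\in(0,1)$. For $u$ large enough and all $s\in[1/\log u,\log u]$,
\begin{align}
\PP\big(\tau_y(u)\le su\big)&\le Cu^{-\kappa}\,\PP\big(\Sigma\le(1+\eps)s\big)+u^{-2}&&\text{if }y\ge0,\label{oneup}\\
\PP\big(\theta(\tau_y(u))\le(1+\eps)su\big)&\ge cu^{-\kappa}\,\PP(\Sigma\le s)&&\text{if }0\le y\le c(su)^\kappa/\omega(u).\label{onelow}
\end{align}
\end{prop}

\begin{proof}
Put $\eta:=\eps/4$ and $h:=\frac14\log u$. We use Fact \ref{RK} with $v=u$. Let $R$ be a squared Bessel process started from $u$ whose dimension stays in $[0,2]$. As long as $R\le2u$, the bracket of its martingale part grows at rate at most $8u$. The exponential martingale inequality therefore gives
\begin{equation}\label{flat}
\PP\Big(\sup_{[0,u^{2/3}]}|R-u|>\eta u\Big)\le2e^{-cu^{1/3}}.
\end{equation}

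\textit{Upper bound.} Let $s':=(1+\eps/2)s$, so that $(1-\eta)s'>s$ and $e^{2h}s'\le u^{2/3}$. Let $\rho_+$ be the first time $V_+\ge h$ and $\rho_-$ the first time $V_-\le-h$. Put
\[ I_h:=\int_0^{\rho_+}e^{-V_+},\qquad A_h:=\int_0^{\rho_-}e^{V_-}, \]
and note that $I_h=\infty$ if $\rho_+=\infty$. We have
\begin{equation}\label{clock}
e^{V_+}\le e^{2h}e^{-V_+}\ \text{ on }[0,\rho_+),\qquad e^{-V_-}\le e^{2h}e^{V_-}\ \text{ on }[0,\rho_-).
\end{equation}
So the argument of $R_+$ in \eqref{right} is at most $u^{2/3}$ as long as $x\le\rho_+$ and $\int_0^xe^{-V_+}\le s'$. The same holds for $R_-$ in \eqref{left} as long as $x\le\rho_-$ and $\int_0^xe^{V_-}\le s'$. We integrate \eqref{right} and \eqref{left} and use \eqref{flat}. Outside an event of probability at most $u^{-2}$,
\[ \tau_y(u)\ge(1-\eta)u\,\big(I_h\wedge s'+A_h\wedge s'\big), \]
and then $\tau_y(u)\le su$ forces $I_h+A_h\le s'$. Since $\PP(\tau_y(u)<\infty\,|\,V)=e^{-u/2A_+}$, we get
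\[ \PP(\tau_y(u)\le su)\le u^{-2}+\EE\big[e^{-u/2A_+};\ I_h+A_h\le s'\big]. \]
On the last event, $A_+\le u^{2/3}+e^hA'$ by \eqref{clock}, where $A'$ is a copy of $A$ independent of $V_-$ and of $V_+$ up to $\rho_+$. By Fact \ref{factV},
\[ \EE\Big[\exp\Big(-\frac{u}{2u^{2/3}+2e^hA'}\Big)\Big]\le e^{-u^{1/3}/4}+\EE\big[e^{-u/(4e^hA')}\big]\le Ce^{\kappa h}u^{-\kappa}. \]
Fact \ref{factV} also gives $\PP(I_h+A_h\le s')=e^{-\kappa h}\PP(I_h^\sharp+A_h\le s')$, where $I_h^\sharp$ is defined as $I_h$ from an independent copy of $V^\sharp$. By the strong Markov property, $\Sigma$ is stochastically smaller than $I_h^\sharp+A_h+e^{-h}\Sigma'$, with $\Sigma'$ an independent copy of $\Sigma$. As $\PP(e^{-h}\Sigma'\le\eps s/2)\ge1/2$ for large $u$, we have $\PP(I^\sharp_h+A_h\le s')\le2\PP(\Sigma\le(1+\eps)s)$. This proves \eqref{oneup}.

\textit{Lower bound.} Let $\Theta_+$ be the integral of the right-hand side of \eqref{right} over $[0,\infty)$ if $\zeta(R_+)<A_+$, and $\Theta_+:=\infty$ otherwise. Let $\Theta_-$ be the integral of the right-hand side of \eqref{left} over $[0,y]$. These variables are independent and $\theta(\tau_y(u))=\Theta_++\Theta_-$. We claim that for all $r\in[0,s]$,
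\begin{align}
\PP\big(\Theta_+\le(1+\eta)ur+\eta su\big)&\ge cu^{-\kappa}\PP(I\le r),\label{R}\\
\PP\big(\Theta_-\le(1+\eta)ur+\eta su\big)&\ge\tfrac14\PP(A\le r).\label{L}
\end{align}
These inequalities compare the distribution functions of $(\Theta_\pm-\eta su)^+/((1+\eta)u)$ on $[0,s]$ with those of $I$ and $A$. Applying them one after the other gives
\[ \PP\big(\Theta_++\Theta_-\le(1+3\eta)su\big)\ge cu^{-\kappa}\PP(\Sigma\le s), \]
which implies \eqref{onelow}.

To prove \eqref{R}, fix $\beta$ with $\PP(\inf_{[0,1]}V\ge-\beta)\ge1/2$, and let $\rho$ be the hitting time of $\log u$ by $V_+$. With probability at least $\frac12u^{-\kappa}\PP(I\le r)$ we have $\rho<\infty$, $\int_0^\rho e^{-V_+}\le r$, and $V_+\ge\log u-\beta$ on $[\rho,\rho+1]$. In that case
\[ \int_0^{\rho+1}e^{V_+}\ge e^{-\beta}u,\qquad\int_0^{\rho+1}e^{-V_+}\le r+e^\beta/u . \]
Independently, $R_+$ is absorbed before time $e^{-\beta}u$ without reaching $(1+\eta)u$ with probability at least $\exp(-e^\beta/2)-\exp(-(1+\eta)e^\beta/2)>0$. When all this occurs, $\Theta_+\le(1+\eta)(ur+e^\beta)$, and \eqref{R} follows.

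To prove \eqref{L}, recall that $\Theta_-$ has the law of $\int_0^yZ$ under $\PP^2_u$. Define $\rho_-$ and $A_h$ from the environment of $Z$. By \eqref{flat} and \eqref{clock}, with probability at least $\frac12\PP(A\le r)$ we have $A_h\le r$ and $R\le(1+\eta)u$ on $[0,\int_0^{\rho_-}e^{-V}]$. This event is known at time $\rho_-$, and on it
\[ \int_0^{\rho_-}Z\le(1+\eta)ur,\qquad Z(\rho_-)\le2u^{3/4}. \]
Let $v:=\eta su/\omega(u)$, so that $b_v\le\eta su$ and $u^{3/4}=o(v)$. By the Markov property and \eqref{Zc}, if $y\le cv^\kappa$ then $\int_{\rho_-}^{\rho_-+y}Z\le b_v$ with conditional probability at least $1/2$. This gives \eqref{L}.
\end{proof}

We now pass to the supremum. Put $G(t):=\chi\,t\,g(\ell(t))$.

\begin{prop}\label{suptail}
For every $\eps\in(0,1)$ there is $\eta>0$ such that, for $t$ large enough,
\begin{align}
\PP\big(\LL^+(t)>(1+\eps)G(t)\big)&\le\frac{e^{-(1+\eta)\ell(t)}}{\omega(t)}+\frac2{(\log t)^2},\label{supup}\\
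\PP\big(\exists\,r\le H(a(t)):\ \theta(r)\le t,\ \LL^+(r)\ge(1-\eps)G(t)\big)&\ge\frac{e^{-(1-\eta)\ell(t)}}{\omega(t)}.\label{suplow}
\end{align}
\end{prop}

\begin{proof}
Write $\ell=\ell(t)$. By \eqref{greg} we have $ct\le G(t)\le Ct\ell$, so the values of $s$ used below are in the range of Proposition \ref{onepoint}.

\textit{Upper bound.} Let $u:=(1+\eps)G(t)$, $u':=(1+\eps/2)G(t)$, $n:=\lceil\ell^2\rceil$ and $\delta:=n^{-2}$. Consider the grid of the points $y=\delta,2\delta,\dots,\lceil a(t)/\delta\rceil\delta$. It has at most $C\ell^6t^\kappa/\omega(t)$ points.

Suppose that $H(a(t))>t$ and $\LL^+(t)>u$. Then $\LL(t,\cdot)$ exceeds $u$ on $[y-\delta,y]$ for some grid point $y$. Hence either $\tau_y(u')\le t$, or the event
\[ E_y:=\Big\{\sup_{x\in[y-\delta,y]}\LL(\tau_y(u'),x)>u\Big\} \]
occurs. By \eqref{oneup}, with $s=t/u'$ and $\eps/4$ in place of $\eps$, and by \eqref{tail}, there is $\eta>0$ such that
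\[ \PP(\tau_y(u')\le t)\le Ct^{-\kappa}e^{-(1+2\eta)\ell}+Ct^{-2}. \]
By \eqref{xi} we have $\EE[(u'\wedge\xi_y)^2]\le C(u')^{2-\kappa}$. The third point of Fact \ref{RK} and \eqref{Zd} then give
\[ \PP(E_y)\le Cu^{-n}\big(1+\EE[(u'\wedge\xi_y)^n]\big)\le Cu^{-n}+C(u'/u)^n(u')^{-\kappa}\le Ct^{-2}+Ct^{-\kappa}e^{-c\ell^2}. \]
We sum over the grid and add $\PP(H(a(t))\le t)$, which is bounded by Lemma \ref{range}. This yields \eqref{supup}.

\textit{Lower bound.} Let $u:=(1-\eps)G(t)$ and $S:=\{y\ge0,\ \theta(\tau_y(u))\le t\}$. At the last time at which $\theta$ equals $t$, the local time is at least $u$ on $S$ and its integral over $[0,\infty)$ is $t$. So the Lebesgue measure $|S|$ is at most $t/u$, and
\[ \PP(S\ne\emptyset)\ge\frac ut\,\EE|S|=\frac ut\int_0^\infty\PP\big(\theta(\tau_y(u))\le t\big)dy . \]
Apply \eqref{onelow} with $\eps/2$ in place of $\eps$ and $s=t/((1+\eps/2)u)$. As $s\ge(1+\eps/2)/(\chi g(\ell))$, \eqref{tail} gives $\eta>0$ such that
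\[ \PP(S\ne\emptyset)\ge c\Big(\frac ut\Big)^{1-\kappa}\frac{e^{-(1-2\eta)\ell}}{\omega(u)}\ge c\,\frac{e^{-(1-2\eta)\ell}}{\omega(t)}. \]
If $y\in S$ and $\theta(H(a(t)))>t$, the event in \eqref{suplow} holds with $r=\tau_y(u)$. We conclude with Lemma \ref{range}, since $(\log t)^{-2}=o(e^{-\ell}/\omega(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsup}]
Let $\eps\in(0,1)$. Along $t_j:=(1+\eps)^j$, the right-hand side of \eqref{supup} is $O(j^{-1-\eta}+j^{-2})$ if $\kappa<1$, and $O(j^{-1}(\log j)^{-1-\eta})$ if $\kappa=1$. It is summable in both cases. By \eqref{greg}, $G(t_{j+1})/G(t_j)\to1+\eps$. Since $\LL^*\le\LL^+\vee M$ and $\LL^+$ is non-decreasing, the Borel-Cantelli lemma gives $\limsup\LL^*(t)/G(t)\le(1+\eps)^2$ almost surely.

For the converse, let $t_j:=j^j$ if $\kappa<1$ and $t_j:=(\log j)^j$ if $\kappa=1$. Start from $a_{j_0}:=0$ with $j_0$ large, and put $a_{j+1}:=a_j+a(t_j)$. The event in \eqref{suplow} is determined by the block $[0,a(t)]$. Let $B_j$ be the same event, with $t=t_j$, for the block $[a_j,a_{j+1}]$. Then
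\[ \PP(B_j)\ge\frac1{(j\log j)^{1-\eta}}\ \text{ if }\kappa<1,\qquad\PP(B_j)\ge\frac c{j(\log j)^{1-\eta}\log\log j}\ \text{ if }\kappa=1, \]
so $\sum\PP(B_j)=\infty$.

In both cases $(t_j/t_{j-1})^\kappa/\ell(t_j)^2\to\infty$, which gives $a_j=o(t_j^\kappa/\omega(t_j))$. Let $D_j:=\{H(a_j)\le\eps t_j\}$. We have $H(a_j)\le N+\theta(H(a_j))$. By Fact \ref{RK} and \eqref{Zc} with $v=\eps t_j/(2\omega(t_j))$, we get $\PP(D_j)\to1$. So $B_j\cap D_j$ occurs infinitely often, by Lemma \ref{BC}. By \eqref{neg}, almost surely $N_{a_j}\le\eps t_j$ for all large $j$. When these three events hold,
\[ \LL^*\big((1+2\eps)t_j\big)\ge(1-\eps)G(t_j). \]
With \eqref{greg} we obtain $\limsup\LL^*(t)/G(t)\ge(1-\eps)/(1+2\eps)$. It remains to let $\eps\to0$.
\end{proof}

\subsection{The $\liminf$}

Let $\sigma_u:=\inf\{t,\ \LL^+(t)\ge u\}$. Small values of the local time correspond to large values of $\sigma_u$.

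\begin{prop}\label{expmom}
If $0<\lambda<\lambda^*$, then $\EE\big[\exp(\lambda\,\theta(\sigma_u)/b_u)\big]\le C$ for $u$ large enough.
\end{prop}

\begin{proof}
Put $q:=\lambda/b_u$. We have $d\theta(t)=\int_0^\infty dy\,d_t\LL(t,y)$. We change variables by $t=\tau_y(v)$ and then apply the second point of Fact \ref{RK}:
\begin{align}
\frac1q\,\EE\big[e^{q\theta(\sigma_u)}-1\big]&=\EE\int_0^\infty e^{q\theta(t)}\one_{\LL^+(t)<u}\,d\theta(t)\nonumber\\
&=\int_0^udv\int_0^\infty dy\ \EE\big[e^{q\theta(\tau_y(v))};\ \tau_y(v)<\infty,\ \LL^+(\tau_y(v))<u\big]\nonumber\\
&\le\int_0^uw_-(v)\,w_+(v)\,dv .\label{disint}
\end{align}
Here, with $\hat Z(x):=e^{-V(x)}R(\int_0^xe^V)$,
\[ w_-(v):=\EE^2_v\Big[\int_0^{T_u}e^{q\int_0^yZ}dy\Big],\qquad w_+(v):=\EE^0_v\Big[e^{q\int_0^\infty\hat Z};\ \sup\hat Z<u,\ \zeta(R)<A\Big]. \]

Choose $p>1$ with $p\lambda<\lambda^*$. By H\"older's inequality, \eqref{Za} and \eqref{Yup},
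\begin{equation}\label{wm}
w_-(v)\le\EE^2_v\big[T_ue^{\lambda Y_u}\big]\le Cu^\kappa\qquad\text{for all }v\le u .
\end{equation}

To deal with $w_+$, condition on $V$, apply \eqref{rev} with $s_0=A$, and substitute $s=A_V(m)$, $ds=e^{V(m)}dm$. On the right-hand side of \eqref{rev}, the process $\hat Z$ vanishes after $m$, and for $x\le m$,
\[ \hat Z(m-x)=e^{-V(m-x)}R\Big(\int_{m-x}^me^V\Big), \]
where $R$ is a $\mathrm{BESQ}^4_0$. Scale $R$ by $e^{V(m)}$, and recall that the reversed process $V(m)-V((m-x)-)$, $0\le x\le m$, has the law of $V$ and ends at $V(m)$. We obtain
\[ \int_0^\infty w_+(v)dv=2\,\Xi(0),\qquad\text{where}\quad\Xi(z):=\int_0^\infty dm\ \EE^4_z\Big[e^{V(m)}e^{q\int_0^mZ};\ \sup_{[0,m]}Z<u\Big]. \]
For $0<z\le z_0$, the first part of Fact \ref{factB} turns the weight $e^{V(m)}$ into $Z(m)/z$. The integral in $m$ can then be computed, and \eqref{Yup} gives
\[ \Xi(z)\le\frac1z\,\EE^0_z\Big[\int_0^{T_u}Z(m)\,e^{q\int_0^mZ}dm\Big]=\frac1{qz}\,\EE^0_z\big[e^{\lambda Y_u}-1\big]\le\frac{C}{q\,u^{\kappa}} . \]
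By additivity, a $\mathrm{BESQ}^4_z$ can be realized as a $\mathrm{BESQ}^4_0$ plus $zR'(\cdot/z)$, with $R'$ an independent $\mathrm{BESQ}^0_1$. The second term tends to $0$ uniformly as $z\to0$. By Fatou's lemma, $\Xi(0)\le C/(qu^\kappa)$. Together with \eqref{wm}, this bounds \eqref{disint} by $C/q$.
\end{proof}

\begin{prop}\label{slow}
Let $\lambda>\lambda^*$, $\eps\in(0,1)$ and $x_u:=(1-\eps)\lambda^{-1}\log\log u$. For $u$ large enough there is a deterministic $y_u\in(0,u^\kappa(\log\log u)^2]$ such that
\begin{equation}\label{slowev}
\PP\big(\LL^+(H(y_u))\le(1+\eps)u,\ \theta(H(y_u))\ge x_ub_u\big)\ge\frac{c}{(\log u)^{1-\eps}(\log\log u)^2}.
\end{equation}
\end{prop}

\begin{proof}
Let $a:=u^\kappa(\log\log u)^2$ and $\rho:=\inf\{y,\ \int_0^yZ>x_ub_u\}$. By \eqref{Ylow} and \eqref{Za},
\[ \PP^2_0(\rho<T_u,\ \rho\le a/2)\ge(\log u)^{\eps-1}-2e^{-c(\log\log u)^2}\ge\tfrac12(\log u)^{\eps-1}. \]
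On this event $Z(\rho)<u$. By the Markov property and \eqref{Zb}, there is $c_1>0$ such that $T_{(1+\eps)u}>\rho+c_1u^\kappa$ with conditional probability at least $c_1$. In that case, all $y\in[\rho,\rho+c_1u^\kappa]\subset[0,a]$ satisfy $\sup_{[0,y]}Z\le(1+\eps)u$ and $\int_0^yZ\ge x_ub_u$. Hence
\[ \frac1a\int_0^a\PP^2_0\Big(\sup_{[0,y]}Z\le(1+\eps)u,\ \int_0^yZ\ge x_ub_u\Big)dy\ge\frac{c_1^2u^\kappa}{2a}(\log u)^{\eps-1}. \]
We choose $y_u$ where the integrand is at least its mean, and apply the first point of Fact \ref{RK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thinf}]
We must show that the $\liminf$ of $\LL^*(t)\,\omega(t)\log\log t/t$ is $\lambda^*$. Fix $\eps\in(0,1)$.

Let $\lambda<\lambda^*$ and $u_j:=(1+\eps)^j$. By Proposition \ref{expmom},
\[ \PP\big(\theta(\sigma_{u_j})>(1+\eps)\lambda^{-1}b_{u_j}\log\log u_j\big)\le Cj^{-1-\eps}. \]
We use the Borel-Cantelli lemma, the monotonicity of $\sigma_u$ and the bound $\sigma_u\le\theta(\sigma_u)+N$. Letting $\eps\to0$ and $\lambda\to\lambda^*$, we get
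\[ \limsup_{u\to\infty}\frac{\sigma_u}{b_u\log\log u}\le\frac1{\lambda^*}\qquad\text{almost surely.} \]
For $\lambda<\lambda^*$ and $u=\lambda t/(\omega(t)\log\log t)$ we have $b_u\log\log u\sim\lambda t$. So $\sigma_u<t$, and therefore $\LL^*(t)\ge u$, for all large $t$. The $\liminf$ is thus at least $\lambda^*$.

Now let $\lambda>\lambda^*$, $u_j:=j^j$ and $t_j:=x_{u_j}b_{u_j}$. Start from $a_{j_0}:=0$ with $j_0$ large, and put $a_{j+1}:=a_j+y_{u_j}$. Let $B_j$ be the event in \eqref{slowev}, with $u=u_j$, for the block $[a_j,a_{j+1}]$. Then $\sum\PP(B_j)=\infty$. Let $D_j:=\{\LL^*(H(a_j))\le u_j/2\}$. Since $a_j=o(u_j^\kappa)$, Fact \ref{RK}, \eqref{Zb} and the finiteness of $M$ give $\PP(D_j)\to1$. By Lemma \ref{BC}, $B_j\cap D_j$ occurs infinitely often. By \eqref{neg}, almost surely $M_{a_j}\le u_j/2$ for all large $j$. When these three events hold, $H(a_{j+1})\ge t_j$ and
\[ \LL^*(t_j)\le\LL^*(H(a_{j+1}))\le\max\big\{(1+\eps)u_j,\ \LL^*(H(a_j))+M_{a_j}\big\}=(1+\eps)u_j . \]
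As $u_j\,\omega(t_j)\log\log t_j/t_j\to\lambda/(1-\eps)$, the $\liminf$ is at most $\lambda(1+\eps)/(1-\eps)$. We let $\eps\to0$ and $\lambda\to\lambda^*$.
\end{proof}

\section{Some lemmas}\label{seclem}

\subsection{The function $g$ and the left tail of $\Sigma$}

The L\'evy-Khintchine formula for $V^\sharp$ gives
\[ \phi(\lambda)=\Psi'(\kappa)+\frac Q2\lambda+\int_{-\infty}^0\Big(\int_0^{|x|}(1-e^{-\lambda r})dr\Big)e^{\kappa x}\nu(dx). \]
So $\phi$ is positive, non-decreasing and concave, and $\phi(\lambda)/\lambda$ is non-increasing. In particular $\phi(\lambda)\sim\Psi(\lambda)/\lambda$ at infinity. The limit of $\phi$ is the drift $\gamma^*$ if $V$ has bounded variation, and $+\infty$ otherwise.

Put $S_n:=\sum_{k=0}^{n-1}\log(\phi(n)/\phi(k))$, so that $m_n^{1/n}=\phi(n)e^{-S_n/n}$. Since $1\le\phi(n)/\phi(k)\le n/k$ for $1\le k\le n$, there is $C_0\ge1$ with $0\le S_n\le C_0n$. Moreover
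\[ \frac{\ell+\log m_{n+1}}{n+1}-\frac{\ell+\log m_n}{n}=\frac{S_n-\ell}{n(n+1)}, \]
which is negative for $n<\ell/C_0$. Therefore
\begin{equation}\label{grestr}
g(\ell)=\inf_{n\ge\ell/C_0}e^{\ell/n}e^{-S_n/n}\phi(n).
\end{equation}
It follows, taking $n=\lceil\ell\rceil$ for the upper bound, that
\begin{equation}\label{gphi}
c\,\phi(\ell)\le g(\ell)\le C\phi(\ell)\qquad\text{for }\ell\ge1 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{corsup}]
The first point follows from Theorem \ref{thsup} and \eqref{gphi}. For the second, we show that
\begin{equation}\label{grv}
g(\ell)\sim(\alpha-1)^{1-\alpha}\phi(\ell).
\end{equation}
The function $\phi$ varies regularly with index $\alpha-1$. By dominated convergence, $S_n/n\to(\alpha-1)\int_0^1\log(1/x)dx=\alpha-1$. Hence the quantity minimized in \eqref{grestr}, divided by $\phi(\ell)$, is equivalent to $e^{1/x}x^{\alpha-1}e^{1-\alpha}$, uniformly for $x=n/\ell$ in compact subsets of $(0,\infty)$. For $x>K$ it is at least $(1+o(1))K^{\alpha-1}e^{1-\alpha}$. The infimum of $e^{1/x}x^{\alpha-1}e^{1-\alpha}$ over $x>0$ is $(\alpha-1)^{1-\alpha}$. Taking $K$ large gives \eqref{grv}. The third point is the case where $\Psi(\lambda)\sim\gamma^*\lambda$, for which $\alpha=1$ and $\chi=1$.
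\end{proof}

Much finer estimates on the left tail of $I$ and of related functionals are known under additional assumptions, see \cite{Vexp} and the references there. We need only the logarithmic order, but for every $V$.

\begin{proof}[Proof of Lemma \ref{lemg}]
The inequalities \eqref{greg} follow from \eqref{defg}, \eqref{grestr} and \eqref{gphi}. We prove \eqref{tail}.

\textit{The case $\nu=0$.} By Fact \ref{factV}, $\Sigma$ has the law of $\frac2Q(1/\gamma_\kappa+1/\gamma_\kappa')$ with two independent gamma variables. Since $1/\gamma_\kappa+1/\gamma'_\kappa\ge4/(\gamma_\kappa+\gamma'_\kappa)$,
\[ \PP\big(\gamma_\kappa\ge4/(Qs)\big)^2\le\PP(\Sigma\le s)\le\PP\big(\gamma_{2\kappa}\ge8/(Qs)\big). \]
So $\log\PP(\Sigma\le s)\sim-8/(Qs)$ as $s\to0$. By \eqref{grv}, $\chi g(\ell)\sim Q\ell/8$, and \eqref{tail} follows.

\textit{The case $\nu\ne0$, upper bound.} If $r>g(\ell)$, there is $n$ with $m_nr^{-n}\le e^{-\ell}$, so $\PP(1/I\ge r)\le e^{-\ell}$ by Markov's inequality. By \eqref{greg} we can choose $\eta>0$ such that $g((1+\eta)\ell)<g(\ell)/(1-\eps)$. As $\Sigma\ge I$, the first inequality in \eqref{tail} follows.

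\textit{The case $\nu\ne0$, lower bound.} We first show that for $\delta\in(0,1)$ and $\ell$ large enough,
\begin{equation}\label{Ilow}
\PP\big(1/I\ge(1-\delta)g(\ell)\big)\ge\tfrac12e^{-\ell}.
\end{equation}
If $V$ has bounded variation, the essential supremum of $1/I$ is $\lim m_n^{1/n}=\gamma^*$, and $g(\ell)\le\gamma^*$. The left-hand side is then bounded below by a positive constant.

Otherwise $r:=g(\ell)$ tends to infinity. Let $n$ be the largest integer with $\phi(n)\le(1-\delta/2)r$. Then $n\to\infty$ and $\phi(n)\sim(1-\delta/2)r$. Under the probability measure with density $I^{-n}/m_n$, the variable $1/I$ has mean $\phi(n)$ and variance $\phi(n)(\phi(n+1)-\phi(n))\le\phi(n)^2/n$. By Chebyshev's inequality it lies in $[(1-\delta)r,r]$ with probability at least $1/2$ under this measure. Thus
\[ \PP\big((1-\delta)r\le1/I\le r\big)\ge\tfrac12m_nr^{-n}\ge\tfrac12e^{-\ell}, \]
where the last inequality is the definition of $g$. This proves \eqref{Ilow}.

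Next we show that for small $s$,
\begin{equation}\label{Alow}
\PP(A\le s)\ge e^{-C(\log s)^2}.
\end{equation}
This is known \cite{Vexp}, and the proof is short. Choose $\beta>0$ with $p:=\nu((-\infty,-\beta])>0$, and $K$ with $\PP(A\le K)\ge1/2$. Let $n:=\lceil\beta^{-1}\log(4K/s)\rceil$. Consider three independent events. First, $V$ makes exactly $n$ jumps of size at most $-\beta$ on $[0,s/4]$. Second, $V$ without these jumps stays below $\log2$ on $[0,s/4]$. Third, $\int_{s/4}^\infty e^{V(x)-V(s/4)}dx\le K$. Together they imply $A\le s/2+2e^{-n\beta}K\le s$, and their intersection has probability at least $\frac14e^{-ps/4}(ps/4)^n/n!$. This proves \eqref{Alow}.

Finally, apply \eqref{Ilow} at $(1-2\eta)\ell$. For $\delta$ and $\eta$ small enough, \eqref{greg} gives
\[ \PP\big(I\le(1+\eps/2)/g(\ell)\big)\ge\tfrac12e^{-(1-2\eta)\ell}. \]
By \eqref{Alow} and $g(\ell)\le C\ell$, we have $\PP(A\le\eps/(2g(\ell)))\ge e^{-C(\log\ell)^2}$. Multiplying these two bounds gives the second inequality in \eqref{tail}.
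\end{proof}

\subsection{Test functions for $Z$}

For $f$ of class $C^2$ on $(0,\infty)$ and bounded near $0$, put
\[ \GG f(z):=\frac Q2\big(z^2f''(z)+zf'(z)\big)-\gamma zf'(z)+\int_{-\infty}^0\big(f(ze^x)-f(z)-xzf'(z)\one_{x>-1}\big)\nu(dx). \]
This is the generator of $e^V$. It commutes with dilations, and $\GG z^p=\Psi(p)z^p$ for $p\ge0$. If $f$ has a minimum at $z$, then $\GG f(z)\ge0$. Subtracting a tangent and using $\GG z^\kappa=0$, we see that
\begin{equation}\label{convex}
\GG f\ge0\quad\text{whenever $f$ is a convex function of $z^\kappa$.}
\end{equation}

Under $\PP^d_z$, the process $U=e^{-V}Z$ solves $dU=2\sqrt{Ue^{-V}}\,d\beta+d\cdot e^{-V}dx$, with $\beta$ a Brownian motion independent of $V$. Put
\[ \GG_df:=\GG f+2zf''+d\cdot f'. \]
By It\^o's formula, for $f\in C^2([0,\infty))$ and $q\in\mathbb{R}$, the process
\begin{equation}\label{ito}
e^{q\int_0^xZ}f(Z(x))-\int_0^xe^{q\int_0^{y}Z}\,(\GG_df+qzf)(Z(y))\,dy
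\end{equation}
is a local martingale. When $z\le u$, it is bounded on bounded time intervals after stopping at $T_u$, so it is then a martingale. Note that $\GG_df$ is continuous on $[0,\infty)$.

\begin{lemme}\label{lemh}
\begin{enumerate}
\item The function $\GG_2(1+z)^\kappa$ is positive and bounded.
\item There is $h\in C^2([0,\infty))$ with $0\le h\le C(1+z)^\kappa$ and $\GG_2h\ge1$.
\item Assume $\kappa=1$ and let $k(z):=(1+z)\log(1+z)$. For $0<\mu<\Psi'(1)$ there is a non-decreasing function $k_1\in C^2([0,\infty))$ with $k\le k_1\le k+Cz$ and $\GG_0k_1\ge\mu z$. For $\mu>\Psi'(1)$ there is $C>0$ such that $k_2:=k-Cz$ satisfies $\GG_2k_2\le\mu z$.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) The function $(1+z)^\kappa$ is a convex function of $z^\kappa$, so $\GG(1+z)^\kappa\ge0$. Also $\GG(1+z)^\kappa=\GG f$ with $f:=(1+z)^\kappa-z^\kappa$, and this is bounded because $f$, $zf'$ and $z^2f''$ are bounded. The remaining terms of $\GG_2(1+z)^\kappa$ add up to $2\kappa(1+\kappa z)(1+z)^{\kappa-2}\in(0,2]$.

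(2) By dilation, $z^{-\kappa/2}\GG(1+z)^{\kappa/2}$ is the value at $x=1$ of $\GG$ applied to $x\mapsto(x+1/z)^{\kappa/2}$. It tends to $\Psi(\kappa/2)<0$ as $z\to\infty$, by dominated convergence. Hence $\GG_2(1+z)^{\kappa/2}\to-\infty$. By (1), $h:=K(1+z)^\kappa-(1+z)^{\kappa/2}$ works for $K$ large enough.

(3) We have $k(zx)/z=(x+1/z)\log(x+1/z)+(x+1/z)\log z$, and $\GG$ annihilates affine functions since $\kappa=1$. As in (2), $\GG k(z)/z$ tends to the value at $1$ of $\GG(x\log x)$, which is $\Psi'(1)$. So $\GG_dk(z)/z\to\Psi'(1)$.

If $\mu>\Psi'(1)$, then $\GG_2k\le\mu z+2C$ for some $C$. Since $\GG_2z=2$, the claim on $k_2$ follows. If $\mu<\Psi'(1)$, then $\GG_0k\ge\mu z$ outside a compact set, and $\GG_0k\ge0$ everywhere by \eqref{convex}. By \eqref{convex} again, $\GG_0(z-1+e^{-z})\ge2ze^{-z}$. So $k_1:=k+C(z-1+e^{-z})$ works for $C$ large enough.
\end{proof}

\begin{lemme}\label{lemF}
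Assume $\kappa<1$. Then $\GG F(z)=-zF(z)$, the function $F$ has a positive zero, and $F'<0$ on $[0,\lambda^*]$.
\end{lemme}

\begin{proof}
The equation follows by applying $\GG$ term by term to \eqref{defF}. We have $F'(0)=-1/\Psi(1)<0$. Suppose that $F'$ has a first positive zero $z_1$ and that $F(z_1)\ge0$. Then $F>F(z_1)$ on $[0,z_1)$ and $F''(z_1)\ge0$, so
\[ 0\ge-z_1F(z_1)=\frac Q2z_1^2F''(z_1)+\int_{-\infty}^0\big(F(z_1e^x)-F(z_1)\big)\nu(dx)\ge0 . \]
This forces $\nu=0$ and $F(z_1)=0$. But then $Q>0$, and $F$ solves a linear differential equation of order two with $F(z_1)=F'(z_1)=0$, which is absurd. Therefore $F'<0$ as long as $F$ stays non-negative.

Suppose now that $F>0$ on $[0,\infty)$, so that $F$ is decreasing. For $z>0$, the process $F(ze^{V(x)})\exp(z\int_0^xe^V)$ is a positive local martingale, hence a supermartingale. Choose $x$ with $\PP(V(x)\le0)>0$. Then
\[ F(z)\ge F(z)\,\EE\Big[e^{z\int_0^xe^V};\ V(x)\le0\Big]. \]
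The expectation tends to infinity with $z$, a contradiction.
\end{proof}

\subsection{Proof of Lemmas \ref{lemZ} and \ref{lemY}}

\begin{proof}[Proof of Lemma \ref{lemZ}]
We use \eqref{ito} with $q=0$, stopped at $T_v$. With $f=h$ we get $\EE^2_z[T_v]\le Cv^\kappa$ for all $z\le v$. So $\PP^2_z(T_v>2Cv^\kappa)\le1/2$, and \eqref{Za} follows by the Markov property. With $f=(1+z)^\kappa$ we get
\begin{equation}\label{momk}
\EE^2_z\big[(1+Z(y\wedge T_v))^\kappa\big]\le(1+z)^\kappa+Cy,
\end{equation}
which gives \eqref{Zb}.

For \eqref{Zc}, take $f(z)=z$ if $\kappa<1$, and $f=k_1$ with $\mu=\Psi'(1)/2$ if $\kappa=1$. In both cases $\GG_2f\ge cz$, and $0\le f\le Cb_vv^{-\kappa}(1+z)^\kappa$ on $[0,v]$. With \eqref{momk},
\[ \EE^2_z\Big[\int_0^{y\wedge T_v}Z\Big]\le Cb_vv^{-\kappa}\big((1+z)^\kappa+y\big). \]
Markov's inequality and \eqref{Zb} give \eqref{Zc}.

Finally, $\GG_2(1+z^n)=\Psi(n)z^n+2n^2z^{n-1}\le Cn^2(1+z^n)$. By Gronwall's lemma, $\EE^2_z[1+Z(n^{-2}\wedge T_v)^n]\le e^C(1+z^n)$, which gives \eqref{Zd}.
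\end{proof}

\begin{proof}[Proof of Lemma \ref{lemY}]
\textit{Upper bounds.} Let $0<\lambda<\mu<\lambda^*$ and put
\[ f(z):=F(\mu z/u)\ \text{ if }\kappa<1,\qquad f(z):=1-\frac{\lambda}{\mu}\,\frac{k_1(z)}{b_u}\ \text{ if }\kappa=1 . \]
For large $u$, the function $f$ is non-increasing on $[0,u]$, with $f(0)=1$ and $f(u)\ge c$. We claim that
\begin{equation}\label{super}
\GG_0f+\frac{\lambda z}{b_u}f\le0\quad\text{on }[0,u].
\end{equation}
If $\kappa=1$, this follows from $\GG_0k_1\ge\mu z$ and $f\le1$. If $\kappa<1$, the left-hand side equals
\[ \frac zu\Big(-(\mu-\lambda)F(\mu z/u)+\frac{2\mu^2}uF''(\mu z/u)\Big), \]
which is non-positive for large $u$ because $F\ge F(\mu)>0$ on $[0,\mu]$. As $f'\le0$, \eqref{super} also holds with $\GG_2$. By \eqref{ito} and Fatou's lemma, for $d\in\{0,2\}$ and $z\le u$,
\[ \EE^d_z\big[e^{\lambda Y_u}f(Z(T_u))\big]\le f(z)\le1, \]
where $Z(T_u):=0$ if $d=0$ and $T_u=\infty$. For $d=2$ this gives the first bound in \eqref{Yup}. For $d=0$ it gives
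\[ c\,\EE^0_z\big[e^{\lambda Y_u}-1\big]\le1-\EE^0_z\big[f(Z(T_u))\big]\le\PP^0_z(T_u<\infty). \]

It remains to bound this probability. Let $K:=1+\Psi(1)$ and $z_0:=1/(2K)$. On $[0,z_0]$ we have $z-Kz^2\ge z/2$ and
\[ \GG_0(z-Kz^2)=\Psi(1)z-K\Psi(2)z^2-4Kz\le0 . \]
So $\PP^0_z(T_{z_0}<\infty)\le2z/z_0$. Under $\PP^0_z$ the process $Z^\kappa$ is a supermartingale, by the Markov property and because $\EE[e^{\kappa V(x)}]=1$ and $\mathbb Q^0_z[R(s)^\kappa]\le z^\kappa$. So $\PP^0_{z_0}(T_u<\infty)\le(z_0/u)^\kappa$. The Markov property at $T_{z_0}$ gives $\PP^0_z(T_u<\infty)\le Czu^{-\kappa}$, and \eqref{Yup} is proved.

\textit{Lower bound.} It is enough to treat $\lambda>\lambda^*$ close to $\lambda^*$. We first construct, for large $u$, a function $f$ such that
\begin{equation}\label{sub}
f(0)>0>f(u),\qquad\GG_2f+\frac{\lambda z}{b_u}f\ge0\quad\text{on }[0,u].
\end{equation}

If $\kappa<1$, we may assume $F(\lambda)<0$, by Lemma \ref{lemF}. Put $f(z):=F(\lambda z/u)+Kh(z)/u$. Since $h\ge0$ and $\GG_2h\ge1$,
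\[ \GG_2f+\frac{\lambda z}uf\ge\frac1u\Big(2\lambda^2\frac zuF''(\lambda z/u)+2\lambda F'(\lambda z/u)+K\Big). \]
This is non-negative on $[0,u]$ for a constant $K$ that does not depend on $u$. Moreover $f(0)\ge1$ and $f(u)=F(\lambda)+O(u^{\kappa-1})<0$.

If $\kappa=1$, choose $\mu\in(\Psi'(1),\lambda)$ and put
\[ f(z):=1-\frac\lambda\mu\,\frac{k_2(z)}{b_u}+K\frac{z^2}{ub_u}. \]
We have $\GG_2k_2\le\mu z$ and $\GG_2z^2\ge\Psi(2)z^2$. By convexity, $k_2(z)\le zk(u)/u\le2zb_u/u$ on $[0,u]$. Hence
\[ \GG_2f+\frac{\lambda z}{b_u}f\ge\Big(K\Psi(2)-\frac{2\lambda^2}\mu\Big)\frac{z^2}{ub_u}, \]
which is non-negative for $K$ large enough. Moreover $f(0)=1$ and $f(u)\to1-\lambda/\mu<0$. So \eqref{sub} holds in both cases.

By \eqref{Za}, $T_u$ is almost surely finite. If $\EE^2_0[e^{\lambda Y_u}]$ were finite, then \eqref{ito}, \eqref{sub} and dominated convergence would give $f(0)\le f(u)\,\EE^2_0[e^{\lambda Y_u}]<0$. Therefore
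\begin{equation}\label{infinite}
\EE^2_0\big[e^{\lambda Y_u}\big]=\infty .
\end{equation}

Let $p(x):=\PP^2_0(Y_u>x)$. Started from $0$, the process $Z$ hits every $z<u$ before $T_u$, since it has no positive jumps. So $\PP^2_z(Y_u>x)\le p(x)$ for $z<u$. The Markov property at the time when $\int_0^\cdot Z$ passes $xb_u$ now gives
\[ p(x+x')\le p(x)\,p(x'). \]
If we had $p(x_0)<e^{-\lambda x_0}$ for some $x_0>0$, then $p$ would decay exponentially at a rate larger than $\lambda$, contradicting \eqref{infinite}. This proves \eqref{Ylow}.
\end{proof}

\end{document}
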